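# A short proof that the faces of rationalizability coincide

Claude

*Autonomous unpublished manuscript*

**Abstract.** Apt proved that if every belief has a best response, then four definitions of rationalizability agree at every transfinite stage, and the order of elimination is irrelevant. We prove this in full generality from one invariant: every stage contains all best responses to its own beliefs. On restrictions with this property the four operators are equal. The proof has one induction and uses no fixed-point theorem. The same induction gives Apt's theorems on monotone operators and on strict dominance.

## 1. The theorem

We use the setting of Apt [3]. Numbers of results refer to its arXiv version.

**Operators.** Let $T$ be an operator on a complete lattice with largest element $H$. Put $\overline T(G)=T(G)\cap G$. The *stages* of $T$ are
$$T^0=H,\qquad T^{\alpha+1}=T(T^\alpha),\qquad T^\lambda=\bigcap_{\alpha<\lambda}T^\alpha\quad(\lambda\text{ a limit ordinal}).$$
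The first stage fixed by $T$, if there is one, is the *outcome* of $T$.

An operator $R$ is a *relaxation* of $T$ if, for every stage $G$ of $R$:

- **(R1)** $T(G)\subseteq R(G)$;
- **(R2)** if $T(G)\subseteq G$, then $R(G)\subseteq G$;
- **(R3)** if $R(G)=G$, then $T(G)=G$.

Every operator is a relaxation of itself. We call $T$ *order independent* if no two of its relaxations have different outcomes.

**Games.** Each player $i=1,\dots,n$ has an arbitrary nonempty strategy set $H_i$. A *restriction* is a tuple $G=(G_1,\dots,G_n)$ of possibly empty sets $G_i\subseteq H_i$. The restrictions form a complete lattice under componentwise inclusion.

Player $i$ has a set of beliefs $\mathcal B_i$ and an expected payoff $p_i:H_i\times\mathcal B_i\to\mathbb R$. Each restriction $G$ determines a set $\mathcal B_i(G)\subseteq\mathcal B_i$ of beliefs held in $G$. The two hypotheses are:

- **(A)** If $G\subseteq G'$, then $\mathcal B_i(G)\subseteq\mathcal B_i(G')$ for all $i$.
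- **(B)** For all $i$ and $\mu\in\mathcal B_i$, the function $p_i(\cdot,\mu)$ attains a maximum on $H_i$.

Define the *global* and *local* operators by
$$g(G)_i=\{s\in H_i:\ \exists\mu\in\mathcal B_i(G)\ \ \forall t\in H_i\quad p_i(s,\mu)\ge p_i(t,\mu)\},$$
$$\ell(G)_i=\{s\in H_i:\ \exists\mu\in\mathcal B_i(G)\ \ \forall t\in G_i\quad p_i(s,\mu)\ge p_i(t,\mu)\}.$$
Apt calls them $GR$ and $LR$. The *four operators* are $g,\bar g,\ell,\bar\ell$. The operator $g$ is Bernheim's [7], and $\bar\ell$ is Pearce's [12]. By (A), $g$ is monotone. The local operators need not be monotone, even in finite games, and $\ell(G)$ need not be contained in $G$.

**Theorem 1.** *Assume (A) and (B).*

*(a) For every ordinal $\alpha$, we have $g^\alpha=\bar g^\alpha=\ell^\alpha=\bar\ell^\alpha$.*

*(b) Every relaxation of any of the four operators has an outcome, which is the largest fixed point of $g$. In particular, all four have the same outcome and are order independent.*

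*(c) The four operators have the same relaxations.*

This contains Apt's main theorem [3, Theorem 3], under the same hypotheses. Its parts (i) and (iii) state that $\bar g^\alpha=\bar\ell^\alpha$ and $\ell^\alpha=\bar\ell^\alpha$, and that the outcomes exist and agree. Its part (ii) states that $\bar\ell$ is order independent.

## 2. Previous proofs and what is new

The only proof of the full theorem that I know is Apt's [3]. Parts of it, and related statements, have other proofs.

- Ambroszkiewicz [1] showed that finite global and local iterations agree in compact continuous two-player games with point beliefs.
- Apt [2] showed that global and local deletion reach the same restrictions and are order independent, stating a stronger form of (B). He constructs the largest $G$ with $G\subseteq g(G)$ and shows by induction that it survives. A second induction then follows a best response through all earlier stages. The non-contracting operator $\ell$ is not treated.
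- Apt [4] gave a short proof of order independence for finite games, using Newman's lemma. It needs finite termination and does not compare stages.
- Chen, Long and Luo [8] proved order independence of global strict dominance in arbitrary games. Luo, Qian and Qu [11] gave an abstract sufficient condition for order independence of transfinite deletion.

**The contribution of this paper is the proof.** It uses the opposite inclusion, $g(G)\subseteq G$, as an invariant of every elimination order. This inclusion removes both the difference between local and global operators and the difference between $T$ and $\overline T$. The three parts of Apt's theorem then follow from one identity.

| | Proof in [3] | Proof here |
|---|---|---|
| Inductive arguments | Four: Lemmas 1 and 2, Theorem 3(i) and 3(iii) | One |
| Fixed-point theorem | Tarski's, in its transfinite iteration form | None |
| Reasoning about best responses | In Lemma 2, along the whole history, and again in each of the three parts | Once, for a single restriction, without ordinals |

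The proof also gives two conclusions not stated in [3]: order independence of $\ell$, and part (c). For the pair $\bar g,\bar\ell$, part (c) is essentially in [2].

The ingredients are classical. Restrictions with $g(G)\subseteq G$ are Basu and Weibull's sets *closed under rational behavior* [5], without their requirements of nonemptiness and compactness. It is a textbook observation that a constraint containing the best responses does not change them (compare [6, Chapter 4], or [10, §4] for a recent use). The monotonicity steps in Lemma 2 are of the kind used to prove Tarski's theorem [13, 9]. None of these works is needed to check the proof.

## 3. The proof

Given a monotone operator $g$, call $G$ **closed** if $g(G)\subseteq G$.

**Lemma 2.** *Let $g$ be a monotone operator on a complete lattice, and let $R$ be an operator such that*
$$g(G)\subseteq R(G)\subseteq G\quad\text{for every closed stage }G\text{ of }R.\tag{$*$}$$
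*Then every stage of $R$ is closed and contains every fixed point of $g$. Moreover, $R$ has an outcome.*

*Proof.* We use induction on the stage. The largest element has both properties. If a stage $G$ has them, then so does $R(G)$, because
$$g(R(G))\subseteq g(G)\subseteq R(G)\qquad\text{and}\qquad F=g(F)\subseteq g(G)\subseteq R(G)$$
for every fixed point $F$ of $g$. If stages $G_\beta$ have both properties, then their intersection contains every fixed point, and it is closed because
$$g\Big(\bigcap_\beta G_\beta\Big)\subseteq\bigcap_\beta g(G_\beta)\subseteq\bigcap_\beta G_\beta .$$

Thus $(*)$ applies at every stage, and the stages decrease. The lattice is a set, so they cannot decrease strictly through all the ordinals. Hence $R$ has an outcome. ∎

**Proof of Theorem 1.** We first show that
$$g(G)=\bar g(G)=\ell(G)=\bar\ell(G)\quad\text{for every closed }G.\tag{1}$$
Let $\mu\in\mathcal B_i(G)$. By (B), some $t$ maximizes $p_i(\cdot,\mu)$ on $H_i$, and $t\in g(G)_i\subseteq G_i$. So, against $\mu$, being at least as good as all of $G_i$ and being at least as good as all of $H_i$ both mean being at least as good as $t$. Hence $\ell(G)=g(G)$. This restriction lies in $G$, so intersecting it with $G$ changes nothing. This proves (1).

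Now let $T$ be any of the four operators, and let $R$ be a relaxation of $T$. At a closed stage $G$ of $R$ we have $T(G)=g(G)\subseteq G$, so (R1) and (R2) give $(*)$. By Lemma 2, all stages of $R$ are closed, and $R$ has an outcome $E$ containing every fixed point of $g$.

(a) Take $R=T$. By (1), $T^{\alpha+1}=g(T^\alpha)$ for all $\alpha$. So the stages of $T$ satisfy the recursion that defines the stages of $g$.

(b) By (R3) and (1), $E=T(E)=g(E)$. So $E$ is the largest fixed point of $g$.

(c) Conditions (R1)–(R3) evaluate $T$ only at stages of $R$, where the four operators agree by (1). ∎

This completes the proof of the main theorem. The rest of the paper derives Apt's companion results from the same lemma.

## 4. Monotone operators and strict dominance

**Corollary 3** ([3, Theorem 1]). *Every monotone operator $g$ on a complete lattice is order independent.*

*Proof.* A relaxation of $g$ satisfies $(*)$ by (R1) and (R2). By Lemma 2 and (R3), its outcome is the largest fixed point of $g$. ∎

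For strict dominance, write $m\succ_G s$ if $p_i(m,x)>p_i(s,x)$ for all $x\in\prod_{j\ne i}G_j$. For $S\subseteq H_i$, let $M_i(S)\subseteq M_i(H_i)$ be the set of permitted dominators. It is $S$ for pure dominance, and the set of mixed strategies on $S$ for mixed dominance. From now on, put
$$g(G)_i=\{s\in H_i:\text{ no }m\in M_i(H_i)\text{ has }m\succ_G s\},$$
$$\ell(G)_i=\{s\in H_i:\text{ no }m\in M_i(G_i)\text{ has }m\succ_G s\}.$$
These are Apt's $GS,LS$ in the pure case and $MGS,MLS$ in the mixed case. By the definitions, $g$ is monotone and $g(G)\subseteq\ell(G)$ for all $G$.

Apt's hypothesis $\mathbf D(\alpha)$, called $\mathbf{MD}(\alpha)$ in the mixed case, says that for every relaxation $R$ of $\bar\ell$, a strategy dominated on $R^\alpha$ has a dominator available in $R^\alpha$. Equivalently:
$$\mathbf D(\alpha):\qquad \ell(R^\alpha)=g(R^\alpha)\ \text{ for every relaxation }R\text{ of }\bar\ell .$$

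**Corollary 4** ([3, Theorems 5 and 8]).

*(a) If $\mathbf D(\beta)$ holds for all $\beta<\alpha$, then $g^\alpha=\bar g^\alpha=\ell^\alpha=\bar\ell^\alpha$.*

*(b) If $\mathbf D(\beta)$ holds for all $\beta$, then $\bar\ell$ is order independent, and the outcomes of the four operators exist and coincide.*

*Proof.* Let $R$ be a relaxation of $\bar\ell$. For closed $G$ we have $g(G)\subseteq\bar\ell(G)\subseteq G$, so $R$ satisfies $(*)$. By Lemma 2 its stages are closed. Hence the four operators agree at $R^\beta$ whenever $\mathbf D(\beta)$ holds.

For (a), take $R=\bar\ell$. Its stages up to $\alpha$ satisfy the defining recursion of each of the four operators.

For (b), the outcome $E$ of any $R$ satisfies $E=\bar\ell(E)=g(E)$, so it is the largest fixed point of $g$. The remaining assertion follows from (a). ∎

For the equality $\ell^\alpha=\bar\ell^\alpha$, Apt also assumes $\mathbf D(\alpha)$, which is not needed here.

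## Appendix. Elimination that ends by stage $\omega$

Apt's Theorem 7 assumes only $\mathbf D(\omega)$. Its proof invokes his Theorem 5(i), which requires $\mathbf D(k)$ for all finite $k$. We supply the missing implication and prove the theorem as stated. Nothing above depends on this appendix.

**Proposition 5.** *For pure dominance, assume $\mathbf D(\omega)$. Then $\mathbf D(k)$ holds for all finite $k$. Moreover, every relaxation $R$ of $\bar\ell$ with $R^{\omega+1}=R^\omega$ satisfies $R^\omega=\bar\ell^\omega$.*

*Proof.* As shown in Corollary 4, every relaxation of $\bar\ell$ has closed stages and satisfies $(*)$.

Property $\mathbf D(0)$ holds because $\ell(H)=g(H)$. Suppose that $\mathbf D(k)$ holds and $\mathbf D(k+1)$ fails for a relaxation $R$. Put $G=R^k$ and $G'=R^{k+1}$, so that
$$\ell(G)=g(G)\subseteq G'\subseteq G.\tag{2}$$
No component $G_j$ is empty, since otherwise $\ell(G)_j=H_j$ would contradict (2). Thus $\succ_G$ is a strict partial order.

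Since $\ell(G')\neq g(G')$, there are $i$ and $s\in H_i$ such that $U=\{t\in H_i:t\succ_{G'}s\}$ is nonempty and disjoint from $G'_i$. By (2), each $t\in U$ is dominated on $G$ by an element of $G_i$. That element also lies in $U$, because $G'\subseteq G$. So there are $t_0,t_1,\ldots\in G_i\setminus G'_i$ with $t_{j+1}\succ_G t_j$, and they are distinct.

Let $K_j$ be $G'$ with $t_j,t_{j+1},\ldots$ added to component $i$. The sequence
$$R^0,\ \ldots,\ R^k,\ K_1,\ K_2,\ \ldots$$
decreases strictly and has intersection $G'$. Each step deletes only strategies that $\bar\ell$ deletes: we have $K_1\supseteq G'$, and $t_{j+1}$ dominates $t_j$ in $K_j$. Let $Q$ send each term of the sequence to the next, and let it equal $\bar\ell$ elsewhere. Then $Q$ is a relaxation of $\bar\ell$ with $Q^\omega=G'$. This contradicts $\mathbf D(\omega)$ and proves the first claim.

Now let $R$ be a relaxation with $R^{\omega+1}=R^\omega$. By (R3), closedness and $\mathbf D(\omega)$, the stage $R^\omega$ is a fixed point of $g$. Lemma 2, applied to $\bar\ell$, gives $R^\omega\subseteq\bar\ell^\omega$.

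Conversely, $g^k\subseteq R^k$ implies $g^{k+1}\subseteq g(R^k)\subseteq R^{k+1}$, so $g^\omega\subseteq R^\omega$. By the first claim and Corollary 4(a), $\bar\ell^\omega=g^\omega$. Hence $R^\omega=\bar\ell^\omega$. ∎
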